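\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Intermediate Ricci curvature and infinite topology]{Positive intermediate Ricci curvature with Euclidean volume growth and infinite topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge4$ and $\frac n2+1\le k\le n-1$, we construct a complete $n$-manifold with $\Ric_k>0$, Euclidean volume growth and infinite topological type. Its curvature can be made to decay at any rate slower than quadratic, which is best possible. As an application, we determine the values of $k$ for which an infinite connected sum of copies of $S^p\times S^q$, $\mathbb{HP}^2$ or $\mathbb{OP}^2$ carries a complete metric with $\Ric_k>0$ and Euclidean volume growth.
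\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a complete non-compact Riemannian $n$-manifold and let $1\le k\le n-1$. One says that $M$ has \emph{positive $k$-th intermediate Ricci curvature}, written $\Ric_k>0$, if
\[
\sec(v,e_1)+\dots+\sec(v,e_k)>0
\]
for all orthonormal vectors $v,e_1,\dots,e_k$. The condition becomes weaker as $k$ grows, from positive sectional curvature at $k=1$ to positive Ricci curvature at $k=n-1$. By the soul theorem \cite{CG}, in the first case $M$ has \emph{finite topological type}: it is homeomorphic to the interior of a compact manifold with boundary. Menguy \cite{Men} showed that in the last case this can fail even if $M$ has \emph{Euclidean volume growth}, that is, if $\vol B(o,r)\ge vr^n$ for some $v>0$ and all $r>0$.

Does Euclidean volume growth force finite topological type for the intermediate values of $k$? We show that it does not for any $k\ge\frac n2+1$. For a closed connected $n$-manifold $N$, let $\#^\infty N$ denote the connected sum of $\R^n$ with one copy of $N$ at each point of a discrete infinite sequence.

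\begin{theorem}\label{thm:main}
Let $p,q\ge2$ and $k=\max\{p,q\}+1$, and let $\omega$ be a positive function with $\omega(r)\to\infty$ as $r\to\infty$. Then $\#^\infty(S^p\times S^q)$ carries a complete metric such that:
\begin{itemize}
\item[(i)] $\Ric_k>0$;
\item[(ii)] the volume growth is Euclidean;
\item[(iii)] $|\sec|\le\omega(r)/r^2$ outside a compact set, where $r$ is the distance to a base point.
\end{itemize}
In particular, for every $n\ge4$ and $\frac n2+1\le k\le n-1$ there is a complete $n$-manifold of infinite topological type satisfying {\rm(i)--(iii)}.
\end{theorem}

The first case that goes beyond Ricci curvature is $\Ric_4>0$ on $\#^\infty(S^3\times S^3)$. To our knowledge, no example with Euclidean volume growth and infinite topological type was previously known for any $k\le n-2$.

The theorem is deduced from a general statement about connected sums. Following Burdick \cite{Bur} and Reiser and Wraith \cite{RWsum}, a \emph{$k$-core metric} for $N$ is a metric with $\Ric_k>0$ on the complement of an open disc in $N$ whose boundary is the standard round sphere and is strictly convex.\footnote{It makes no difference to ask only for weak convexity. If $u$ vanishes on the boundary and has positive outward derivative there, multiplying the metric by $e^{tu}$ with $t>0$ small makes the convexity strict.}

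\begin{theorem}\label{thm:sum}
Let $n\ge3$ and $2\le k\le n-1$. If a closed connected $n$-manifold $N$ has a $k$-core metric, then for every $\omega$ as above $\#^\infty N$ carries a complete metric satisfying {\rm(i)--(iii)}.
\end{theorem}

The first manifolds of infinite topological type with positive Ricci curvature were found by Sha and Yang \cite{SY}. They do not have Euclidean volume growth. Perelman \cite{Per} then constructed closed four-manifolds with positive Ricci curvature, bounded diameter, volume bounded below and arbitrarily large second Betti number, and Menguy's example is the non-compact counterpart of these. In the opposite direction, Sha and Shen \cite{SS} proved that $\Ric\ge0$, Euclidean volume growth and $\sec\ge-C/r^2$ imply finite topological type. Hence the function $\omega$ in (iii) cannot be replaced by a constant.

For intermediate Ricci curvature, the topology of open manifolds was studied by Shen \cite{Sh93}. More recently, Reiser and Zarei \cite{RZ} proved a vanishing theorem for local Betti numbers of non-collapsed manifolds. Chen and Ma \cite{CM} showed that if $\Ric_2\ge0$ and the volume growth is not $O(r^{n-2})$, then every compact set is enclosed by handles of index zero and one. The closest constructions are for closed manifolds. Reiser and Wraith \cite{RWbetti} obtained unbounded Betti numbers under $\Ric_k>0$ for $n\ge5$ and $k\ge\lfloor n/2\rfloor+2$. In \cite{RWsum} they showed that finite connected sums of manifolds with $k$-core metrics have $\Ric_k>0$, and that $\mathbb{HP}^2$ and $\mathbb{OP}^2$ have $k$-core metrics for $k=5$ and $k=9$, respectively.

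Combining Theorems \ref{thm:main} and \ref{thm:sum} with these core metrics and with Shen's work gives a complete answer for the manifolds in question.

\begin{theorem}\label{thm:sharp}
Let $N$ be $S^p\times S^q$ with $p,q\ge2$, or $\mathbb{HP}^2$, or $\mathbb{OP}^2$, and let $d$ be $\max\{p,q\}$, $4$ or $8$, respectively. For $1\le k\le\dim N-1$, the manifold $\#^\infty N$ carries a complete metric with $\Ric_k>0$ and Euclidean volume growth if and only if $k\ge d+1$.
\end{theorem}

We do not decide whether some other manifold of infinite topological type has $\Ric_k>0$ and Euclidean volume growth with $k\le\frac{n+1}2$.

Here is an outline of the proofs. We start from an almost conical metric whose cross-section is a thin sphere with two sharp tips, so that the cone has two sharp ridges. As in \cite{Per,Men}, we remove small balls centered on a ridge and attach copies of $N$ through necks. The neck is due to Perelman, and Reiser and Wraith \cite{RWsum} showed that it can be built with $\Ric_2>0$. We give a short proof of the version we need. The main point is the bookkeeping. The thinness of the cross-section controls the volume growth, and it can be fixed once and for all. Smaller balls only require sharper tips. We can sharpen the tips, and make room for one more ball, while losing arbitrarily little of the slope of the cone. Spacing the balls far apart then gives (iii). For Theorem \ref{thm:main} we also need a $k$-core metric for $S^p\times S^q$. We obtain it by a surgery on a very small sphere, in the spirit of \cite{SY,RWbetti}, using a superharmonic warping function to reach the borderline value of $k$.

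Theorem \ref{thm:sum} is proved in Section \ref{sec:sum}, Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Two computations are postponed to the Appendix.

\section{Proof of Theorem \ref{thm:sum}}\label{sec:sum}

We write $g_d$ for the unit round metric on $S^d$. Each hypersurface below has an inside and an outside. Its unit normal $\n$ always points to the outside, and $\II(X,Y)=\langle\nabla_X\n,Y\rangle$. In particular, along the inner boundary of an annulus $\n$ points into the annulus. An inequality between $\II$ and a number refers to all principal curvatures.

We use the following extension of Perelman's gluing theorem.

\begin{theorem}[Reiser--Wraith \cite{RWglue}]\label{thm:glue}
Let $M_1$ and $M_2$ have $\Ric_k>0$, and identify compact boundary components $\Sigma_1\subset\partial M_1$ and $\Sigma_2\subset\partial M_2$ by an isometry. Compute both second fundamental forms with the normal pointing from $M_1$ to $M_2$. If $\II_{\Sigma_1}-\II_{\Sigma_2}$ is positive definite, then $M_1\cup M_2$ carries a smooth metric with $\Ric_k>0$ that agrees with the given metrics outside any prescribed neighborhood of the gluing hypersurface.
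\end{theorem}

We also use three elementary facts.

\smallskip
\noindent\emph{Warped products.} The curvature operator of $g_X+f^2g_d$ preserves the splitting $\Lambda^2TX\oplus(TX\otimes TS^d)\oplus\Lambda^2TS^d$. Its three blocks are
\begin{equation}\label{eq:warp}
\mathcal R_X,\qquad -\frac{\Hess f}{f}\otimes\mathrm{Id},\qquad \frac{1-|\nabla f|^2}{f^2}\,\mathrm{Id}.
\end{equation}

\noindent\emph{Rotationally symmetric spheres.} Let $dl^2+w(l)^2g_d$ be a smooth metric on $S^{d+1}$ with $-w''\ge\kappa w$ for some $\kappa>0$. The function $w'^2+\kappa w^2$ equals $1$ at the poles and is non-increasing from each pole to the maximum of $w$. Therefore
\begin{equation}\label{eq:rot}
\kappa\,(\max w)^2\le w'^2+\kappa w^2\le1,
\end{equation}
and \eqref{eq:warp} gives $\sec\ge\kappa$.

\smallskip
\noindent\emph{First order perturbations.} Let $F_0,F_1$ be continuous functions on a compact space, and let $F_\delta=F_0+\delta F_1+O(\delta^2)$ uniformly. Then
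\begin{equation}\label{eq:pert}
F_0\ge0\ \text{ and }\ F_1>0\text{ on }\{F_0=0\}\quad\Longrightarrow\quad F_\delta>0\text{ for small }\delta>0.
\end{equation}
Indeed, $F_1$ has a positive lower bound near $\{F_0=0\}$, and $F_0$ has one elsewhere. We apply this to
\[
F(v,E)=\sum_{i=1}^k R(v,e_i,e_i,v),
\]
where $v$ is a unit vector and $e_1,\dots,e_k$ is an orthonormal basis of $E\subset v^\perp$.

\subsection{Construction of a metric with $\Ric_k>0$}
We proceed in three steps:
\begin{itemize}
\item[(A)] We describe the cones and thin spheres used as building blocks.
\item[(B)] We replace a ball centered on a ridge by a neck with round inner boundary.
\item[(C)] We join infinitely many blocks, keeping their slopes bounded below.
\end{itemize}

\subsubsection{\bf A: cones and thin spheres}
Cones with slowly varying cross-section are a standard tool for Ricci curvature; see \cite{Per,CN}. We need the following version, which is proved in the Appendix.

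\begin{lemma}\label{lem:cone}
Let $\gamma_\tau$, $\tau\in[0,1]$, be a smooth path of metrics with $\sec>1$ on a closed manifold $Y$ of dimension at least two. Suppose that the sum of any two eigenvalues of $P=\frac12\gamma_\tau^{-1}\partial_\tau\gamma_\tau$ is positive. Then for all small $\delta>0$ the metric
\[
dt^2+t^2\gamma_{-\delta\log t}\quad\text{on }[e^{-1/\delta},1]\times Y
\]
has $\Ric_2>0$, and its slices have principal curvatures $(1+O(\delta))/t$.
\end{lemma}

Note that $\tau=0$ is the outer end of this cone and $\tau=1$ is the inner end.

Call a smooth odd function $\psi$ \emph{admissible} if $\psi'(0)=1$, and $\psi'>0$ and $\psi''\le0$ on $[0,1]$. Admissible functions form a convex set containing the identity. They satisfy $0<z\psi'(z)\le\psi(z)\le z$ on $(0,1]$.

\begin{lemma}\label{lem:thin}
Let $\zeta\in\R^{d+1}$ be a block of coordinates on $S^m\subset\R^{m+1}$, where $1\le d\le m-2$, and let $z=|\zeta|$. Suppose that a smooth metric on $S^m$ has positive curvature operator and has the form $g_X+z^2g_d$ on $\{z>0\}$. If $\psi$ is admissible, then $g_X+\psi(z)^2g_d$ extends to a smooth metric on $S^m$ with positive curvature operator.
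\end{lemma}

\begin{proof}
The two metrics differ by
\[
\frac{\psi(z)^2-z^2}{z^4}\,\big(|\zeta|^2|d\zeta|^2-\langle\zeta,d\zeta\rangle^2\big),
\]
which is smooth and vanishes on $\{z=0\}$. The first block in \eqref{eq:warp} is unchanged. The third, when present, does not decrease, because $\psi'\le1$ and $\psi\le z$. The second satisfies
\[
-\frac{\Hess\psi(z)}{\psi}=-\frac{z\psi'}{\psi}\,\frac{\Hess z}{z}-\frac{\psi''}{\psi}\,dz^2\ \ge\ -\frac{z\psi'}{\psi}\,\frac{\Hess z}{z}.
\]
Since $z\psi'/\psi$ has a positive lower bound, so does the new curvature operator on $\{z>0\}$. By continuity the same holds everywhere.
\end{proof}

For $\eps\in(0,\frac12)$ and $\sigma>0$ we use the admissible function
\[
\psi_\sigma(z)=\eps z+(1-\eps)\,\sigma\arctan(z/\sigma).
\]
For $z\ge0$ it is non-decreasing in $\sigma$ and satisfies $\eps z\le\psi_\sigma(z)\le\eps z+2\sigma$. The parameter $\eps$ measures thinness, and $\sigma$ is the scale at which a ridge is rounded off. The next lemma is also proved in the Appendix.

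\begin{lemma}\label{lem:calc}
Fix $\eps$, a number $\eta>0$ and a smooth positive function $\ell$ on $[0,\pi]$. For all small $\sigma>0$, the function
\[
w(\alpha)=\ell(\alpha)\,\psi_\sigma\!\left(\frac{\sin\alpha}{\ell(\alpha)}\right)
\]
satisfies $-w''\ge(1-\eta)w$ on $[0,\pi]$.
\end{lemma}

\subsubsection{\bf B: replacing a ball by a neck}
We first connect a thin sphere to a small round one.

\begin{lemma}\label{lem:path}
Let $\gamma_0=dl^2+w(l)^2g_d$ be a smooth metric on $S^{d+1}$, $d\ge1$, with $-w''\ge\kappa w$ for some $\kappa>1$. Suppose that $D_0:=\kappa(\max w)^2<1$. Then there is a path $\gamma_\tau$ as in Lemma \ref{lem:cone} from $\gamma_0$ to a round metric of radius at most $D_0^{1/6}$.
\end{lemma}

\begin{proof}
Let $\rho_0=\max w$. The maximum is non-degenerate, so $w=\rho_0\sin x$ defines a smooth polar coordinate $x\in[0,\pi]$. In this coordinate
\[
\gamma_0=\rho_0^2\big(Q^{-1}dx^2+\sin^2x\,g_d\big),
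\]
where $Q$ is a smooth positive function on the sphere, equal to $1$ at the poles. As $w'^2=Q\cos^2x$, the first inequality in \eqref{eq:rot} gives $Q\ge D_0$. Put
\[
Q_\tau=(1-\tau)Q+\tau,\qquad D=(1-\tau)D_0+\tau,\qquad \rho^2=\kappa^{-1}D_0^{1/3}D^{2/3},
\]
and $\gamma_\tau=\rho^2\big(Q_\tau^{-1}dx^2+\sin^2x\,g_d\big)$. These are smooth metrics. The path starts at $\gamma_0$ and ends at the round metric of radius $\kappa^{-1/2}D_0^{1/6}$.

The radial curvature of $\gamma_\tau$ is $\rho^{-2}\big(Q_\tau-\frac12\cot x\,\partial_xQ_\tau\big)$. The expression in parentheses is affine in $\tau$. It is at least $D_0$ at $\tau=0$ and equals $1$ at $\tau=1$. So the radial curvature is at least $D/\rho^2\ge\kappa$, and \eqref{eq:rot} gives $\sec\ge\kappa>1$.

Let a dot denote $\partial_\tau$, and note that $\dot D>0$. The eigenvalue of $P$ along $S^d$ is $\dot\rho/\rho=\dot D/(3D)$. Since $(1-Q)/Q_\tau$ is a decreasing function of $Q$, the remaining eigenvalue is
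\[
\frac{\dot D}{3D}-\frac{1-Q}{2Q_\tau}\ \ge\ \frac{\dot D}{3D}-\frac{\dot D}{2D}=-\frac{\dot D}{6D}.
\]
Hence any two eigenvalues have positive sum.
\end{proof}

Now let $m\ge3$, write $S^m\subset\R^2\times\R^{m-1}$, and let $z$ be the norm of the second component. Off the circle $\{z=0\}$ the round metric is $\bar g+z^2g_{m-2}$, where $\bar g$ is the metric of a two-dimensional hemisphere. Given a smooth positive $O(m-1)$-invariant function $s$ on an invariant open subset of $S^m$, define there
\[
g_{\sigma,s}=\bar g+h^2g_{m-2},\qquad h=s\,\psi_\sigma(z/s).
\]
This metric is smooth, because $h^2-z^2$ is $z^4$ times a smooth function.

\begin{proposition}\label{prop:neck}
Let $\nu>0$, and fix $\eps\in(0,\frac12)$ with $2(2\eps)^{1/3}\le\nu$. Let $B\subset S^m$ be a closed round ball of radius $r<\pi/2$ centered on $\{z=0\}$. Suppose that $s$ is defined near $B$ and that $\partial_\n s\le s\cot r$ on $\partial B$. Then for all small $\sigma$ there is a metric with $\Ric_2>0$ on $\partial B\times[0,1]$ with the following properties:
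\begin{itemize}
\item[(a)] The outer boundary is isometric to $(\partial B,g_{\sigma,s})$, and its second fundamental form is strictly larger than that of $\partial B$ in $g_{\sigma,s}$.
\item[(b)] The inner boundary is a round sphere of some radius $\varrho$, and has $\II<\nu/\varrho$.
\end{itemize}
\end{proposition}

It will be important that $\eps$ does not depend on $r$.

\begin{proof}
In the hemisphere, $\partial B$ is a semicircle of geodesic curvature $\cot r$. Along it, $z=\sin r\sin\alpha$ with $\alpha\in[0,\pi]$, and $\partial_\n z=z\cot r$. With $u=z/s$ we get
\[
\partial_\n h=\psi_\sigma'(u)\,z\cot r+\big(\psi_\sigma(u)-u\psi_\sigma'(u)\big)\,\partial_\n s\ \le\ h\cot r .
\]
Thus $\partial B$ has $\II\le\cot r$ in $g_{\sigma,s}$.

The induced metric is $\sin^2r\cdot\gamma$, where $\gamma=d\alpha^2+w^2g_{m-2}$ and $w$ is the function of Lemma \ref{lem:calc} for $\ell=s/\sin r$. Choose $\eta>0$ and $c>0$ with $\cos^2r<c^2<1-\eta$. For small $\sigma$ we have $-w''\ge(1-\eta)w$ and $\max w\le2\eps$. So Lemma \ref{lem:path} applies to $\gamma_0=c^2\gamma$, with
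\[
\kappa=(1-\eta)/c^2>1,\qquad D_0=(1-\eta)(\max w)^2\le4\eps^2<1.
\]
Take the cone of Lemma \ref{lem:cone} over the resulting path and multiply its lengths by $\sin r/c$. The outer boundary then has metric $\sin^2r\cdot\gamma$ and principal curvatures $(1+O(\delta))\,c/\sin r$. These exceed $\cot r$ for small $\delta$. The inner boundary is round, and its radius $\varrho$ satisfies $\varrho\,\II\le(1+O(\delta))(2\eps)^{1/3}<\nu$.
\end{proof}

\subsubsection{\bf C: joining the blocks}
Scale the $k$-core metric of $N$ so that its boundary has radius $1$, and choose $\nu>0$ such that this boundary has $\II>\nu$. Fix $\eps$ as in Proposition \ref{prop:neck}. On $S^{n-1}$ consider the metrics
\[
\gamma^\sigma=d\theta^2+\psi_\sigma(\sin\theta)^2g_{n-2}.
\]
By Lemma \ref{lem:calc} with $\ell\equiv1$, there is $\sigma_0>0$ such that
\begin{equation}\label{eq:link}
\sec(\gamma^\sigma)>\tfrac12,\qquad \vol(\gamma^\sigma)\ge\eps^{n-2}\vol(g_{n-1})\qquad\text{for all }\sigma\le\sigma_0 .
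\end{equation}
If a hypersurface has induced metric $\varrho^2\gamma^\sigma$, we say that it has \emph{type} $\sigma$, and we call the eigenvalues of $\varrho\,\II$ its \emph{slopes}. Type and slopes are invariant under scaling. So, after scaling, Theorem \ref{thm:glue} lets us glue an outer boundary to an inner boundary of the same type whenever all slopes of the first exceed all slopes of the second.

\smallskip
\noindent\emph{The cap.} Apply Lemma \ref{lem:thin} to the round $S^n$, with $d=n-2$ and $\psi=\psi_{\sigma_0\sin(\pi/3)}$. Take the round ball of radius $\pi/3$ centered on $\{z=0\}$. In the new metric it has positive curvature, and its boundary has type $\sigma_0$. The principal curvatures of the boundary are $\cot\frac\pi3$ and $(z\psi'/\psi)\cot\frac\pi3$. So all slopes exceed some $c_0\in(0,\frac12)$. Choose numbers
\[
c_0>a_1>b_1>c_1>a_2>b_2>c_2>\dots>c_0/2 .
\]
We now define two blocks for each $j\ge1$, choosing $\sigma_j\le\sigma_{j-1}$ inductively.

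\smallskip
\noindent\emph{The band $Z_j$.} Consider the metric $d\rho^2+\sin^2\rho\cdot\gamma^\sigma$ on the band $b_j\le\cos\rho\le a_j$. Its slices have type $\sigma$ and slope $\cos\rho<\frac12$. By \eqref{eq:link} it has positive sectional curvature for $\sigma\le\sigma_0$. If we regard the band as a subset of $S^n$, with $z=\sin\rho\sin\theta$, this metric is $g_{\sigma,s}$ for $s=\sin\rho$.

Choose a round ball $B_j$ in the interior of the band, centered on $\{\theta=0\}$ and of radius $r_j\le\pi/6$. On its boundary $\partial_\n s\le1\le s\cot r_j$. Choose $\sigma_j\le\sigma_{j-1}$ so small that Proposition \ref{prop:neck} applies to $B_j$, and set $\sigma=\sigma_j$. Remove $B_j$ and glue in the neck. Then glue the $k$-core metric, scaled by $\varrho$, to the inner boundary of the neck. By (a) and (b), Theorem \ref{thm:glue} applies both times. The resulting block $Z_j$ is the connected sum of the band with $N$, and it has $\Ric_k>0$. Its inner and outer boundaries have type $\sigma_j$ and slopes $a_j$ and $b_j$, respectively.

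\smallskip
\noindent\emph{The transition $T_j$.} Let $c(\tau)$ and $\sigma(\tau)$ be affine functions on $[0,1]$ with
\[
a_j<c(0)<c(1)<c_{j-1},\qquad \sigma(0)=\sigma_j,\qquad\sigma(1)=\sigma_{j-1}.
\]
The metrics $\gamma_\tau=c(\tau)^2\gamma^{\sigma(\tau)}$ have $\sec>1$ by \eqref{eq:link}. The tensor $\partial_\tau\gamma_\tau$ is positive definite, because $\psi_\sigma$ is non-decreasing in $\sigma$. Let $T_j$ be the cone of Lemma \ref{lem:cone} over this path. Its slices have slopes $(1+O(\delta))\,c(\tau)$. For small $\delta$, its inner boundary has type $\sigma_{j-1}$ and slopes less than $c_{j-1}$, while its outer boundary has type $\sigma_j$ and slopes greater than $a_j$.

\smallskip
We can therefore glue the cap and the blocks $T_1,Z_1,T_2,Z_2,\dots$ in this order, smoothing in pairwise disjoint neighborhoods of the gluing hypersurfaces. Without the copies of $N$, the union would be $\R^n$. The only reparametrizations used are those of a polar coordinate in Lemma \ref{lem:path}, and they are isotopic to the identity. So we obtain a metric with $\Ric_k>0$ on $M=\#^\infty N$.

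\subsection{Completeness, volume growth and curvature decay}
In each $Z_j$ choose a thin closed band $C_j$ that lies farther out than $B_j$ and is untouched by the smoothings. Let $e^t$ be the factor by which lengths on a slice of $C_j$ differ from those of $\gamma^{\sigma_j}$. Then the metric on $C_j$ is
\begin{equation}\label{eq:collar}
e^{2t}\left(\frac{dt^2}{1-A(t)}+\gamma^{\sigma_j}\right),\qquad t\in[t^-,t^+],
\end{equation}
where $A'>0$ and the slope $\sqrt{1-A}$ lies in $(c_0/2,\frac12)$. The radial and tangential sectional curvatures of \eqref{eq:collar} are
\begin{equation}\label{eq:collarcurv}
\tfrac12e^{-2t}A'(t)\qquad\text{and}\qquad e^{-2t}\big(\sec(\gamma^{\sigma_j})-1+A(t)\big).
\end{equation}

We \emph{stretch} $C_j$ by $L\ge0$ as follows. Choose a diffeomorphism $\vartheta\colon[t^-,t^++L]\to[t^-,t^+]$ with $0<\vartheta'\le1$ and with $\vartheta'=1$ near both ends. Replace $A$ by $A\circ\vartheta$ in \eqref{eq:collar}, and multiply all lengths beyond $C_j$ by $e^L$. The new metric is smooth. By \eqref{eq:link} and \eqref{eq:collarcurv} it still has $\Ric_k>0$, and $e^{2t}|\sec|$ is bounded on $C_j$ independently of $L$.

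We stretch $C_1,C_2,\dots$ successively by amounts $L_1,L_2,\dots$. Each compact set is affected only finitely many times. Fix a base point $o$ in the cap. Let $s_j$ be the value of $e^t$ at the outer end of the stretched $C_j$, and let $W_j$ be the distance between its two ends. When $L_1,\dots,L_{j-1}$ are fixed, $s_j$ and $W_j$ tend to infinity with $L_j$. Radial arclength on $C_j$ lies between $d(e^t)$ and $(2/c_0)\,d(e^t)$. So, by \eqref{eq:link}, for all large $L_j$ we have
\begin{equation}\label{eq:vol}
W_j\ge1,\qquad C_j\subset B(o,3s_j/c_0),\qquad \vol(C_j)\ge\frac{\eps^{n-2}\vol(g_{n-1})}{2n}\,s_j^n .
\end{equation}
We require \eqref{eq:vol} for every $j$. A divergent curve crosses all but finitely many of the $C_j$, so the metric is complete. Moreover,
\[
\vol B(o,R)\ge vR^n,\qquad v=\frac{\eps^{n-2}\vol(g_{n-1})}{2n}\left(\frac{c_0}{3}\right)^n,
\]
along the sequence $R=3s_j/c_0\to\infty$. Since $\Ric>0$, the Bishop--Gromov theorem gives the same inequality for all $R$. This proves (ii).

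For $j\ge2$, let $M_j$ be the region between $C_{j-1}$ and $C_j$. After dividing lengths by $s_{j-1}$, it is a compact Riemannian manifold that does not depend on any $L_i$. Set $\tilde s=s_{j-1}$ on $M_j$ and $\tilde s=e^t$ on $C_j$. By \eqref{eq:collarcurv} and \eqref{eq:vol}, there is a constant $K_j$, independent of all the $L_i$, such that
\[
|\sec|\le K_j\tilde s^{-2}\qquad\text{and}\qquad r\le K_j\tilde s\qquad\text{on }M_j\cup C_j .
\]
On this region, therefore, $r^2|\sec|\le K_j^3$ and $r\ge W_{j-1}$. It remains to take each $L_{j-1}$ so large that, in addition, $\omega\ge K_j^3$ on $[W_{j-1},\infty)$. This gives (iii) and proves Theorem \ref{thm:sum}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $p,q\ge2$, $n=p+q$ and $k=\max\{p,q\}+1$. The manifold $\#^\infty(S^p\times S^q)$ has infinitely generated $p$-th homology, so it has infinite topological type. For $p=\lfloor n/2\rfloor$, the number $k$ is the least integer that is at least $\frac n2+1$. By Theorem \ref{thm:sum}, it is therefore enough to prove:

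\begin{proposition}\label{prop:core}
The manifold $S^p\times S^q$ has a $k$-core metric.
\end{proposition}

We will perform surgery on a very small $(q-1)$-sphere inside a convex ball. The first lemma supplies the handle. Its point is that the convexity of the boundary does not deteriorate as the $(q-1)$-sphere shrinks.

\begin{lemma}\label{lem:handle}
There are $\nu,\beta_0>0$ such that, for every $\beta\in(0,\beta_0)$, the manifold $S^p\times D^q$ has a metric with $\Ric_k>0$ whose boundary has induced metric $g_p+\beta^2g_{q-1}$ and satisfies $\II>\nu$.
\end{lemma}

\begin{proof}
A product of round spheres of dimensions $p$ and $q$ has $\Ric_k>0$. Indeed, its Jacobi operator on $v^\perp$ is non-negative, with kernel of dimension at most $\max\{p,q\}$. On $[\frac\pi6,\frac\pi3]\times S^p\times S^{q-1}$ consider
\[
dt^2+h(t)^2g_p+\lambda^2\sin^2t\,g_{q-1},\qquad h(t)=1+\xi\,(t-\tfrac\pi4)^2 .
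\]
For $\lambda=1$ and $\xi=0$ this is a piece of $S^p\times S^q$. So we can fix $\xi>0$ such that $\Ric_k>0$ for $\lambda=1$. Decreasing $\lambda$ affects only the third block in \eqref{eq:warp}, and increases it. Hence $\Ric_k>0$ for all $\lambda\in(0,1)$.

Fill the boundary $t=\frac\pi6$ with the product of $(S^p,h(\frac\pi6)^2g_p)$ and a ball of radius $\lambda\frac\pi6$ in the $q$-sphere of radius $\lambda$. The boundary metrics agree. Theorem \ref{thm:glue} applies because $0>h'(\frac\pi6)$ and $\lambda^{-1}\cot\frac\pi6>\cot\frac\pi6$. The principal curvatures at $t=\frac\pi3$ are positive and independent of $\lambda$. Dividing lengths by $h(\frac\pi3)$ gives the lemma.
\end{proof}

\begin{lemma}\label{lem:warp}
Let $(X^{p+1},g_X)$ be compact with $\Ric_2>0$, and let $\varphi$ be a smooth function on $X$ with $\Delta\varphi<0$. For all small $\mu>0$ and all $\beta\in(0,1]$, the metric
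\[
g_X+\beta^2(1+\mu\varphi)^2g_{q-1}
\]
has $\Ric_k>0$.
\end{lemma}

\begin{proof}
As in the previous proof, it suffices to treat $\beta=1$. By \eqref{eq:warp}, the curvature tensor in orthonormal frames depends smoothly on $\mu$. We apply \eqref{eq:pert}, with $F_0$ the function $F$ of the product $X\times S^{q-1}$. Split $v=v_X+v_S$. Then $F_0(v,E)$ is the trace on $E$ of the quadratic form
\[
e\mapsto R_X(v_X,e_X,e_X,v_X)+|v_S\wedge e_S|^2 .
\]

Suppose that $v_X\ne0$. The eigenvalues of the first summand on $v^\perp$ consist of $q-1$ zeros and the $p$ eigenvalues of the Jacobi operator of $v_X$ in $X$. Since $k\ge q+1$, any $k$ of them include at least two of the latter. Their sum is positive because $X$ has $\Ric_2>0$. Thus $F_0>0$.

Suppose that $v_X=0$. Then $F_0\ge0$, with equality only if $E\subset TX$. Since $k\ge p+1$, equality forces $E=TX$. In that case \eqref{eq:warp} gives $F_\mu=-\mu\Delta\varphi/(1+\mu\varphi)$, so $F_1=-\Delta\varphi>0$.
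\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Write points of $S^n\subset\R\times\R^q\times\R^p$ as $(y,\xi,\zeta)$, and put $x=|\xi|$ and $z=|\zeta|$. For admissible functions $\psi$ and $\chi$, consider
\[
g(\psi,\chi)=\bar g+\psi(z)^2g_{p-1}+\chi(x)^2g_{q-1},
\]
where $\bar g$ is the round metric of the two-sphere with coordinates $(y,x,z)$. Applying Lemma \ref{lem:thin} twice shows that this is a smooth metric of positive curvature on $S^n$. The ball $\Omega=\{y\ge\frac12\}$ has strictly convex boundary, with principal curvatures
\[
\cot\tfrac\pi3,\qquad (z\psi'/\psi)\cot\tfrac\pi3,\qquad (x\chi'/\chi)\cot\tfrac\pi3 .
\]
By the Gauss equation, $\partial\Omega$ has positive sectional curvature.

\smallskip
\noindent\emph{The neck.} Take $\nu$ and $\beta_0$ from Lemma \ref{lem:handle}, and $\eps$ from Proposition \ref{prop:neck}. Let $S^{p+1}$ be the sphere with coordinates $(y,x,\zeta)$. For $\psi=\psi_\sigma$, the region $\{x>0\}$ of $S^n$ is a warped product over a hemisphere of $(S^{p+1},g_{\sigma,1})$, with metric $g_{\sigma,1}+\chi(x)^2g_{q-1}$. Let $B\subset S^{p+1}$ be the round ball of radius $\frac\pi{12}$ centered at $(\cos\frac\pi6,\sin\frac\pi6,0)$. On $B$ we have $x>\frac14$ and $y>\frac12$. Fix $\sigma$ so that Proposition \ref{prop:neck} applies to $B$ with $s\equiv1$. Call the resulting neck $X$, and let $\varrho$ be the radius of its inner boundary.

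Let $\varphi$ solve $\Delta\varphi=-1$ on $X$, with $\varphi=x$ on the outer boundary $\partial B$ and $\varphi=-a$ on the inner boundary. Increasing the constant $a$ adds to $\varphi$ a positive multiple of the harmonic function with boundary values $0$ on $\partial B$ and $-1$ on the inner boundary. By Hopf's lemma we can therefore fix $a$ so large that
\begin{equation}\label{eq:hopf}
\partial_\n\varphi>\partial_\n x\qquad\text{on }\partial B .
\end{equation}
Here the left side is computed in $X$ and the right side in $S^{p+1}$.

Next fix $\mu\in(0,1)$ so small that $1+\mu\varphi>0$, that Lemma \ref{lem:warp} applies, and that
\begin{equation}\label{eq:inner}
\frac{\mu\,\partial_\n\varphi}{1-\mu a}<\frac\nu\varrho\qquad\text{on the inner boundary of }X .
\end{equation}
Then fix $\beta\in(0,\frac18)$ with $\beta(1-\mu a)<\varrho\beta_0$.

Finally, choose an admissible $\chi$ with $\chi(x)=\beta(1+\mu x)$ for $x\ge\frac14$. To do so, take $\chi'=\beta\mu+(1-\beta\mu)b$, where $b$ is a smooth even function that is supported in $[-\frac14,\frac14]$, is non-increasing on $[0,\infty)$, and satisfies $b(0)=1$ and $\int_0^\infty b=\beta/(1-\beta\mu)<\frac17$.

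\smallskip
\noindent\emph{The surgery.} Remove $B\times S^{q-1}$ from $(\Omega,g(\psi_\sigma,\chi))$, and insert $X\times S^{q-1}$ with the metric of Lemma \ref{lem:warp}. The two metrics agree on $\partial B\times S^{q-1}$. There, the second fundamental form of the inserted piece is strictly larger: along $\partial B$ by Proposition \ref{prop:neck}(a), and along $S^{q-1}$ by \eqref{eq:hopf}.

The inner boundary of the inserted piece has metric $\varrho^2g_p+\beta^2(1-\mu a)^2g_{q-1}$. It has $\II<\nu/\varrho$ by Proposition \ref{prop:neck}(b) and \eqref{eq:inner}. We fill it with a handle from Lemma \ref{lem:handle}, scaled by $\varrho$. Two applications of Theorem \ref{thm:glue} give a manifold $W$ with $\Ric_k>0$ that is unchanged near $\partial W=\partial\Omega$.

The closed hemisphere $\{x\ge0\}$ of $S^{p+1}$, with the interior of $B$ removed, is a collar of its equator. So the complement of $\operatorname{int}B\times S^{q-1}$ in $S^n$ is diffeomorphic to $S^p\times D^q$. The handle is attached to it by the product of a diffeomorphism of $S^p$ with the identity of $S^{q-1}$, and such a map extends over $S^p\times D^q$. Hence $W$ is the complement of the open disc $S^n\setminus\Omega$ in $S^p\times S^q$.

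\smallskip
\noindent\emph{Rounding the boundary.} Let $\bar\gamma_\tau$ be the metric induced on $\partial\Omega$ by
\[
g\big((1-\tau)\,\mathrm{id}+\tau\psi_\sigma,\ (1-\tau)\,\mathrm{id}+\tau\chi\big).
\]
This is a path of metrics of positive sectional curvature, from a round metric $\bar\gamma_0$ to the boundary metric $\bar\gamma_1$ of $W$. Put $\gamma_\tau=\lambda^2e^{2C\tau}\bar\gamma_\tau$. Fix $C$ so large that $\partial_\tau\gamma_\tau$ is positive definite. For small $\lambda$ we have $\sec(\gamma_\tau)>1$, so Lemma \ref{lem:cone} applies. Scale the cone so that its inner boundary is $\bar\gamma_1$. For small $\delta$ this boundary has $\II\le2\lambda e^C$. If $\lambda$ is small enough, this is less than every principal curvature of $\partial W$, and Theorem \ref{thm:glue} attaches the cone to $W$. The new boundary is round and strictly convex.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

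\section{The optimal value of $k$ and Theorem \ref{thm:sharp}}\label{sec:sharp}

For a point $o$ in a complete non-compact manifold, consider the Busemann function
\[
b_o(x)=\lim_{r\to\infty}\big(r-d(x,\partial B(o,r))\big).
\]
We use two results of Shen.

\begin{theorem}[Shen \cite{Sh96,Sh93}]\label{thm:shen}
Let $M$ be a complete non-compact Riemannian manifold.
\begin{itemize}
\item[(1)] If $M$ has $\Ric\ge0$ and Euclidean volume growth, then $b_o$ is proper.
\item[(2)] If $M$ has $\Ric_k>0$ and $b_o$ is proper, then $M$ has the homotopy type of a CW complex whose cells have dimension at most $k-1$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In each case $N$ has a $(d+1)$-core metric, by Proposition \ref{prop:core} for $S^p\times S^q$ and by \cite{RWsum} for the projective planes. Theorem \ref{thm:sum} therefore gives the required metric for all $k\ge d+1$.

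Conversely, suppose that $\#^\infty N$ has a complete metric with $\Ric_k>0$ and Euclidean volume growth. By Theorem \ref{thm:shen}, its homology vanishes in degrees at least $k$. The Mayer--Vietoris sequence shows that $H_d(\#^\infty N)$ is a direct sum of copies of $H_d(N)\neq0$. Hence $d\le k-1$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:cone}}
With $\tau=-\delta\log t$, the shape operator of the slices is
\[
S=t^{-1}(\mathrm{Id}-\delta P).
\]
This proves the claim about the principal curvatures.

Identify the tangent space of the cone isometrically with $\R\partial_t\oplus(TY,\gamma_\tau)$, by scaling the vectors tangent to $Y$ by $t$. By the Gauss, Codazzi and Riccati equations, $t^2R$ then depends only on $\delta$ and on the point of the compact space $Y\times[0,1]$. It is a polynomial in $\delta$:
\[
t^2R=R_0+\delta R_1+O(\delta^2).
\]
Here $R_0$ is the curvature tensor, at $t=1$, of the exact cone over $\gamma_\tau$. If $v^\top$ and $e^\top$ denote components along $Y$, then
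\[
R_0(v,e,e,v)=R_{\gamma_\tau}(v^\top,e^\top,e^\top,v^\top)-|v^\top\wedge e^\top|^2 .
\]
Since $\sec(\gamma_\tau)>1$, this is non-negative, and it vanishes only if $v^\top\wedge e^\top=0$.

We apply \eqref{eq:pert} with $k=2$. We have just seen that $F_0\ge0$. Suppose that $F_0(v,E)=0$. If $v^\top\ne0$, then $E$ lies in $\operatorname{span}(\partial_t,v^\top)\cap v^\perp$, which is one-dimensional. This is impossible, so $v=\pm\partial_t$. The Riccati equation gives
\[
t^2R(\,\cdot\,,\partial_t)\partial_t=-t^2\big(\partial_tS+S^2\big)=\delta P+O(\delta^2).
\]
Thus $F_1(v,E)$ is the trace of $P$ on the plane $E$, which is positive by hypothesis.\qed

\subsection{Proof of Lemma \ref{lem:calc}}
Write $z=\sin\alpha$, $u=z/(\sigma\ell)$ and $T=\arctan$. Then
\[
w=\eps z+(1-\eps)G,\qquad G=\sigma\ell\,T(u).
\]
Put $U=T(u)-uT'(u)$, so that $0\le U\le\min\{u,2\}$ and $G=zT'(u)+\sigma\ell U$. Differentiating twice with respect to $\alpha$, and using $z''=-z$, we find
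\[
G''=-zT'(u)+\sigma\ell''U+\frac{T''(u)}{\sigma\ell}\Big(z'-\frac{z\ell'}{\ell}\Big)^2 .
\]
Therefore
\begin{equation}\label{eq:app}
\frac{-w''-w}{1-\eps}=-\sigma(\ell+\ell'')\,U+\frac{2u}{(1+u^2)^2}\cdot\frac{1}{\sigma\ell}\Big(z'-\frac{z\ell'}{\ell}\Big)^2 .
\end{equation}
Choose $C>\max|\ell+\ell''|$ and set $\Lambda=2C/(\eta\eps)$.

Where $z\ge\Lambda\sigma$, the right side of \eqref{eq:app} is at least $-2C\sigma\ge-\eta\eps z\ge-\eta w$.

Where $z\le\Lambda\sigma$, we have $u\le\Lambda/\min\ell$. For small $\sigma$ we also have $(z'-z\ell'/\ell)^2\ge\frac12$ there. So the last term of \eqref{eq:app} is at least $cu/\sigma$, with $c>0$ independent of $\sigma$. The first term is at least $-C\sigma u$. Hence the right side is non-negative for small $\sigma$.

In both cases $-w''\ge(1-\eta)w$.\qed

\end{document}
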